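\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}
\title[Word values of bounded order]
{Word values of bounded order in residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Verbal subgroups, restricted Burnside problem, residually finite groups, commutators}
\subjclass{20E26; 20F12, 20F50.}

\begin{abstract}
Shumyatsky asked whether the verbal subgroup $w(G)$ of a residually finite group $G$ must be locally finite if $G$ satisfies the law $w^n=1$. For $w=x$ this is the restricted Burnside problem. We show that the answer is negative for every $n>1$. We give an explicit commutator $w$ in two variables such that, for every prime $p$, some finitely generated residually finite-$p$ group $G$ satisfies $w^p=1$ while $w(G)$ is not periodic. We also construct a word $u$ and a finitely generated residually finite group $G=u(G)$ that satisfies $u^{10}=1$ and contains $\Z\wr\Z$.
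\end{abstract}

\maketitle

\section{Introduction}
Given a group-word $w=w(x_1,\dots,x_k)$ and a group $G$, the elements $w(g_1,\dots,g_k)$ with $g_i\in G$ are called the $w$-values of $G$. They generate the verbal subgroup $w(G)$. The group $G$ satisfies the law $w^n=1$ precisely when the order of each $w$-value divides $n$.

By Zelmanov's solution of the restricted Burnside problem \cite{Z1,Z2}, residually finite groups of finite exponent are locally finite. Shumyatsky asked whether this theorem extends from elements to word values \cite[Problem 15.104]{kourovka}:
\begin{quote}
If a residually finite group $G$ satisfies the law $w^n=1$, must $w(G)$ be locally finite?
\end{quote}
A companion problem asks whether the groups that satisfy $w^n=1$ and have locally finite verbal subgroup $w(G)$ form a variety (see \cite{S02}).

If some variable has nonzero exponent sum in $w$, then $G$ has finite exponent and Zelmanov's theorem applies. For a prime power $n$, Shumyatsky answered the first question positively when $w=[x,y]$ \cite{S99} and, more generally, when $w$ is a multilinear commutator \cite{S00}. The same cases of the companion problem are settled in \cite{S02}. For a multilinear commutator and arbitrary $n$, he proved that $w(G)$ is locally finite provided that all products of sufficiently many $w$-values have order dividing $n$ \cite{S12}. The law $[x,y]^n=1$ alone need not make the commutator subgroup periodic \cite{DK}, but the examples showing this come from small cancellation theory and do not address the residually finite case.

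We show that both problems have a negative answer for every $n>1$. A single word serves for all $n$, and the failure already occurs among residually finite-$p$ groups. Put
\begin{equation}\label{word}
w(x,y)=\bigl[\,[\delta,x,\delta,\delta],\,[\delta,y,\delta,\delta]\,\bigr],\qquad\text{where }\delta=[x,y].
\end{equation}

\begin{theorem}\label{main}
Let $w$ be the word \eqref{word}. For every prime $p$ there is a $3$-generator, virtually abelian, residually finite-$p$ group $G$ such that $G$ satisfies the law $w^p=1$ and $w(G)$ contains elements of infinite order.
\end{theorem}

The corresponding statements about varieties, finite groups and profinite groups fail as well.

\begin{corollary}\label{cor}
Let $w$ be the word \eqref{word}, let $n>1$, and let $p$ be a prime dividing $n$.
\begin{enumerate}
\item The groups $G$ that satisfy $w^n=1$ and have $w(G)$ locally finite do not form a variety.
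\item The exponent of $w(P)$ is unbounded as $P$ ranges over the $3$-generator finite $p$-groups satisfying $w^n=1$.
\item There is a finitely generated pro-$p$ group that satisfies $w^n=1$ and whose $w$-values generate a nonperiodic subgroup.
\end{enumerate}
\end{corollary}

In Theorem \ref{main} the subgroup $w(G)$ is virtually abelian, so one might hope to save the statement by replacing ``locally finite'' with ``locally virtually nilpotent''. Our second theorem rules this out.

\begin{theorem}\label{second}
There are a word $u$ in two variables and a finitely generated residually finite group $G$ such that $G$ satisfies the law $u^{10}=1$, $u(G)=G$, and $G$ has a subgroup isomorphic to $\Z\wr\Z$.
\end{theorem}

Our approach has points in common with the work of Detomi, Morigi and Shumyatsky on coprime and anti-coprime commutators \cite{DMS}. They reach a set defined by conditions on element orders through a word, namely $[x,y,y]$, all of whose values lie in that set. They also assemble commutators chosen independently in the factors of a product of simple groups into a single commutator. We use similar devices to build groups rather than to restrict them. Our words are designed so that each value is either trivial or acts without nonzero fixed points on a torsion-free abelian normal subgroup, which forces the value to have finite order.

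In \eqref{word} the double commutation with $\delta$ distinguishes the two cases. It kills everything when $\delta$ falls into a normal subgroup of class two. Otherwise it survives, much as $[Q,H,H]=[Q,H]$ does under coprime action. The word in Theorem \ref{second} is obtained from independent choices in simple factors. This way of prescribing word values rests on a lemma of Hall \cite{hall} and has been used by Ab\'ert \cite{abert}, Kassabov and Nikolov \cite{KN}, and Lubotzky \cite{lub}. Words that respond only to selected tuples in soluble groups appear in the work of Kleiman \cite{kleiman}.

We end with a question. In the groups of Theorem \ref{main} a product of two $w$-values can have infinite order. Is there, for every word $w$, a number $s$ such that $w(G)$ is locally finite whenever $G$ is residually finite and the products of at most $s$ $w$-values have bounded order?

\section{Preliminaries}

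We write $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed. For elements $P,Q$ of a ring, $[P,Q]$ means $PQ-QP$, with the same convention for longer brackets. The $k$th term of the derived series of $G$ is $G^{(k)}$. Modules are left modules, and the multiplication in a semidirect product $V\rtimes H$ is given by $(v,h)(v',h')=(v+hv',hh')$.

Both theorems use the following construction.

\begin{lemma}\label{module}
Let $H$ be a group with a central element $c$ of prime order $p$. Let $V=(1-c)\Z H$ and $G=V\rtimes H$.
\begin{enumerate}
\item Every element of $G$ whose image in $H$ generates $\langle c\rangle$ has order $p$.
\item The normal closure of $c$ in $G$ contains $pV$, which is a nontrivial torsion-free group.
\item The group $G$ is generated by $H$ and one further element.
\item If $H$ is residually finite, then so is $G$. If $H$ is a finite $p$-group, then $G$ is residually finite-$p$.
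\end{enumerate}
\end{lemma}
\begin{proof}
The element $1+c+\dots+c^{p-1}$ annihilates $V$. If $h$ generates $\langle c\rangle$, then
$$(v,h)^p=\bigl((1+h+\dots+h^{p-1})v,\,1\bigr)=1,$$
which proves (1).

The normal closure of $c$ contains $vcv^{-1}c^{-1}=(1-c)v$ for every $v\in V$. Since $pv=\sum_{i=1}^{p-1}(1-c^i)v\in(1-c)V$, we obtain (2). Part (3) holds because $1-c$ generates $V$ as a module.

For (4), take $(v,h)\neq1$. Choose a finite quotient $\bar H$ of $H$ in which $1$, $h$ and the elements of the support of $v$ remain distinct whenever they are distinct in $H$. Choose $j$ so that $p^j$ divides no nonzero coefficient of $v$. Then $(v,h)$ has nontrivial image in the finite group $(\Z/p^j\Z)\bar H\rtimes\bar H$. If $H$ is a finite $p$-group, this is a $p$-group.
\end{proof}

The next lemma is the usual passage from group commutators to Lie products.

\begin{lemma}\label{leading}
Let $J=J_1\supseteq J_2\supseteq\cdots$ be additive subgroups of a ring, with $J_iJ_j\subseteq J_{i+j}$ for all $i,j$ and $J_N=0$ for some $N$. Then $1+J$ is a group. An iterated commutator of weight $m$ in elements $1+P_1,\dots,1+P_m$ of this group has the form $1+Q$ with $Q\in J_m$. The class of $Q$ modulo $J_{m+1}$ is the corresponding Lie product of the elements $P_i+J_2$ in the graded ring $\bigoplus_i J_i/J_{i+1}$.
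\end{lemma}
\begin{proof}
The ring $J$ is nilpotent, so $1+J$ is a group. If $P\in J_i$ and $Q\in J_j$, then
$$[1+P,1+Q]-1=(1+P)^{-1}(1+Q)^{-1}(PQ-QP),$$
and this is congruent to $PQ-QP$ modulo $J_{i+j+1}$. Now use induction on $m$.
\end{proof}

\begin{lemma}\cite{hall}\label{hall}
Let $N_1,\dots,N_t$ be distinct normal subgroups of a group $F$ such that each $F/N_i$ is a nonabelian finite simple group. Then the natural map $F\to F/N_1\times\dots\times F/N_t$ is surjective.
\end{lemma}

\section{Residually finite-$p$ groups}

Throughout this section $p$ is a prime and $w$ is the word \eqref{word}. Our aim is a finite $p$-group $K$ with a central element $z$ of order $p$ such that, at each pair of elements of $K$, either $w$ takes as its value a generator of $\langle z\rangle$, or both entries of the outer commutator in \eqref{word} are trivial.

Let $\zeta$ be a primitive complex $p$th root of unity, and put $\mathcal O=\Z[\zeta]$ and $\pi=\zeta-1$. Thus $\mathcal O/\pi\mathcal O=\Fp$. Let $\Lambda$ be the skew polynomial algebra over $\mathcal O$ with generators $\xi,\eta$ and relation
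$$\xi\eta=\zeta\eta\xi .$$
It is a free $\mathcal O$-module on the monomials $\eta^i\xi^j$ with $i,j\ge0$. Set $X=\xi-1$ and $Y=\eta-1$. Then the monomials $Y^iX^j$ also form an $\mathcal O$-basis. For an integer $m$, let $\Lambda_m$ be the $\mathcal O$-span of the elements
$$\pi^kY^iX^j\qquad(i,j,k\ge0,\quad 2k+i+j\ge m).$$
In particular $\Lambda_m=\Lambda$ for $m\le0$.

\begin{lemma}\label{filtration}
We have $\Lambda_l\Lambda_m\subseteq\Lambda_{l+m}$ for all $l,m$. The quotient $\Lambda_m/\Lambda_{m+1}$ is a vector space over $\Fp$, with a basis formed by the classes of the elements $\pi^kY^iX^j$ such that $2k+i+j=m$. Moreover
\begin{equation}\label{weyl}
XY-YX\equiv\pi\pmod{\Lambda_3}.
\end{equation}
\end{lemma}
\begin{proof}
The description of $\Lambda_m/\Lambda_{m+1}$ follows from the freeness of $\Lambda$ on the $Y^iX^j$ and from $\mathcal O/\pi\mathcal O=\Fp$. Also
$$XY-YX=\xi\eta-\eta\xi=\pi(1+Y)(1+X),$$
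which gives \eqref{weyl}.

Clearly $\pi\Lambda_m\subseteq\Lambda_{m+2}$ and $Y\Lambda_m\subseteq\Lambda_{m+1}$. So the first assertion will follow once we know that $X\Lambda_m\subseteq\Lambda_{m+1}$. From $\xi Y=(Y+\pi\eta)\xi$ we get
$$XY^i=\bigl((Y+\pi\eta)^i-Y^i\bigr)+(Y+\pi\eta)^iX .$$
Here $(Y+\pi\eta)^i-Y^i$ and $(Y+\pi\eta)^i$ are polynomials in $Y$ over $\mathcal O$, lying in $\Lambda_{i+1}$ and $\Lambda_i$ respectively. Hence $X\cdot\pi^kY^iX^j\in\Lambda_{2k+i+j+1}$, as needed.
\end{proof}

For $r,q,s,t\in\Lambda$ we use the abbreviation
$$(r,q,s,t)=\begin{pmatrix}0&r&t\\0&q&s\\0&0&0\end{pmatrix}.$$
These matrices multiply by the rule
\begin{equation}\label{product}
(r,q,s,t)(r',q',s',t')=(rq',\,qq',\,qs',\,rs').
\end{equation}
For $m\ge1$ let $J_m$ consist of those with
$$q\in\Lambda_m,\qquad r,s\in\Lambda_{m-1},\qquad t\in\Lambda_{m-2}.$$
By Lemma \ref{filtration} and \eqref{product} we have $J_lJ_m\subseteq J_{l+m}$, and each $J_m/J_{m+1}$ is a finite vector space over $\Fp$. Therefore $J_1/J_{15}$ is a nilpotent ring of $p$-power order, and $1+J_1/J_{15}$ is a finite $p$-group. Let $K$ be its subgroup generated by
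$$a=1+A,\quad b=1+B,\qquad\text{where } A=(1,X,0,0),\quad B=(0,Y,1,0).$$

The map $\lambda(g)=(g-1)+J_2$ is a homomorphism from $K$ to $J_1/J_2$. Its image has the classes of $A$ and $B$ as a basis over $\Fp$. If $\lambda(g)=iA+jB$ and $\lambda(h)=i'A+j'B$, we put
$$\Delta(g,h)=ij'-i'j\in\Fp .$$

\begin{lemma}\label{degenerate}
Let $g,h\in K$ and $d=[g,h]$. If $\Delta(g,h)=0$, then
$$[d,g,d,d]=[d,h,d,d]=1.$$
\end{lemma}
\begin{proof}
Taking the middle diagonal entry defines a homomorphism $\mu$ from $K$ to the group of units of $\Lambda/\Lambda_{15}$, with $\mu(a)=\xi$ and $\mu(b)=\eta$. Let $U$ be its kernel. Each element of $U$ is represented by a matrix $1+(r,0,s,t)$, and these matrices are unitriangular of size $3$. So $U$ is nilpotent of class at most two.

The group commutator of $\xi$ and $\eta$ is the central element $\zeta$. Write $g\in a^ib^jK'$ and $h\in a^{i'}b^{j'}K'$. Then $\lambda(g)=iA+jB$ and $\lambda(h)=i'A+j'B$, while $\mu(d)=\zeta^{ij'-i'j}$. Thus $\Delta(g,h)=0$ implies that $d\in U$. Since $U$ is normal, $[d,g]$ and $[d,h]$ lie in $U$ as well. Hence both commutators in the statement belong to $[U,U,U]=1$.
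\end{proof}

\begin{lemma}\label{value}
The element $z=w(a,b)$ is central in $K$ and has order $p$. For all $g,h\in K$ we have
$$w(g,h)=z^{\Delta(g,h)^7}.$$
\end{lemma}
\begin{proof}
The word $w$ is an iterated commutator of weight $14$. By Lemma \ref{leading}, $w(g,h)-1$ is the element of $J_{14}/J_{15}$ obtained by evaluating the corresponding Lie product at $P=\lambda(g)$ and $Q=\lambda(h)$ in the graded ring $\bigoplus_m J_m/J_{m+1}$. All the calculations below take place in this ring.

Put $D=[A,B]$ and $\Delta=\Delta(g,h)$. Then $[P,Q]=\Delta D$. As $\delta$ occurs six times in \eqref{word}, we get
$$w(g,h)-1=\Delta^6\bigl[\,[D,P,D,D],\,[D,Q,D,D]\,\bigr].$$
The bracket on the right is bilinear and alternating in $P$ and $Q$. Consequently
\begin{equation}\label{L}
w(g,h)=1+\Delta^7L,\qquad L=\bigl[\,[D,A,D,D],\,[D,B,D,D]\,\bigr].
\end{equation}
The group $1+J_{14}/J_{15}$ is elementary abelian and is centralized by $K$. Since $\Delta(a,b)=1$, it only remains to show that $L\ne0$.

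The elements of our graded ring are matrices of the form $(r,q,s,t)$ over $\bigoplus_m\Lambda_m/\Lambda_{m+1}$. In the latter ring $\pi$ is central and $XY=YX+\pi$, by \eqref{weyl}. Using \eqref{product} we find that
\begin{align*}
D&=(Y,\ \pi,\ X,\ 1),\\
[D,A]&=(YX-\pi,\ 0,\ -X^2,\ -X),\\
[D,B]&=(Y^2,\ 0,\ \pi-YX,\ Y).
\end{align*}
Furthermore $[(r,0,s,t),D]=(\pi r,0,-\pi s,*)$, where $*$ stands for an entry that will play no role. It follows that
\begin{align*}
[D,A,D,D]&=\bigl(\pi^2(YX-\pi),\ 0,\ -\pi^2X^2,\ *\bigr),\\
[D,B,D,D]&=\bigl(\pi^2Y^2,\ 0,\ \pi^2(\pi-YX),\ *\bigr).
\end{align*}
Therefore $L=(0,0,0,\ell)$, where
$$\ell=\pi^4\bigl(Y^2X^2-(YX-\pi)^2\bigr).$$
Now $(YX)^2=Y(YX+\pi)X=Y^2X^2+\pi YX$, and so
$$(YX-\pi)^2=Y^2X^2-\pi YX+\pi^2 .$$
Thus $\ell=\pi^5YX-\pi^6$. By Lemma \ref{filtration} this is a difference of two distinct basis vectors of $\Lambda_{12}/\Lambda_{13}$. Hence $L\neq0$, and the lemma follows from \eqref{L}.
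\end{proof}

We can now prove Theorem \ref{main} and its corollary.

\begin{proof}[Proof of Theorem \ref{main}]
Let $V=(1-z)\Z K$ and $G=V\rtimes K$. The abelian subgroup $V$ has finite index in $G$. By Lemma \ref{module}, the group $G$ is $3$-generator and residually finite-$p$.

Take $g,h\in G$ and denote by $\bar g,\bar h$ their images in $K$. If $\Delta(\bar g,\bar h)\ne0$, then Lemma \ref{value} shows that the image of $w(g,h)$ in $K$ generates $\langle z\rangle$. So $w(g,h)$ has order $p$, by Lemma \ref{module}(1).

Suppose instead that $\Delta(\bar g,\bar h)=0$, and put $d=[g,h]$. By Lemma \ref{degenerate}, the elements $[d,g,d,d]$ and $[d,h,d,d]$ both lie in $V$. They therefore commute, that is, $w(g,h)=1$. We have shown that $G$ satisfies the law $w^p=1$.

Finally, $w(G)$ is a normal subgroup containing $z=w(a,b)$. By Lemma \ref{module}(2) it contains the nontrivial torsion-free group $pV$.
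\end{proof}

Note that $z^{-1}=w(b,a)$. So for $0\ne v\in V$ the element $(vzv^{-1})z^{-1}=(1-z)v$ is a product of two $w$-values. It has infinite order, because $pv$ is a multiple of $(1-z)v$ in the module $V$.

\begin{proof}[Proof of Corollary \ref{cor}]
The group $G$ just constructed satisfies $w^n=1$. All its finite quotients belong to the class described in (1), and $G$ embeds in their Cartesian product. Since $G$ itself is not in the class, (1) follows.

For $j\ge1$ the group $P=G/p^jV$ is a $3$-generator finite $p$-group, and $w(P)$ contains the subgroup $pV/p^jV$ of exponent $p^{j-1}$. This proves (2). For (3) take the pro-$p$ completion of $G$. It contains $G$ as a dense subgroup, and hence satisfies the same laws.
\end{proof}

\section{Groups generated by word values}

In this section $K$ denotes the perfect group $\mathrm{SL}_2(5)$ and $c$ denotes its central involution. We identify $S=K/\langle c\rangle$ with the alternating group of degree $5$. Let $F$ be the free group of rank two.

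A subgroup $M$ of $K$ that maps onto $S$ satisfies $M'=K'=K$. The proper subgroups of $S$ are metabelian, so the proper subgroups of $K$ have derived length at most three. Recall also that every automorphism of $S$ is induced by conjugation by an element of $\mathrm{GL}_2(5)$, and therefore lifts to $K$.

\begin{lemma}\label{prescribed}
There is a word $u\in F^{(5)}$ such that $u(g,h)$ has order $10$ whenever $g$ and $h$ generate $K$.
\end{lemma}
\begin{proof}
For a homomorphism $\theta\colon F\to K$ write $\bar\theta$ for the induced map to $S$. Let $N_1,\dots,N_t$ be the distinct kernels of the epimorphisms from $F$ to $S$. Since $F$ is free, we can choose homomorphisms $\theta_i\colon F\to K$ such that $\bar\theta_i$ is surjective with kernel $N_i$.

Let $M$ be the image of $(\theta_1,\dots,\theta_t)\colon F\to K^t$. By Lemma \ref{hall}, $M$ supplements the centre of $K^t$. Thus $M'=(K^t)'=K^t$. As $K^t$ is perfect, $F^{(5)}$ also maps onto $K^t$. Fix an element $k\in K$ of order $10$, and choose $u\in F^{(5)}$ with $\theta_i(u)=k$ for every $i$.

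Now let $\theta\colon F\to K$ be any epimorphism. The kernel of $\bar\theta$ is one of the $N_i$, so $\bar\theta$ and $\bar\theta_i$ differ by an automorphism of $S$. Lift it to an automorphism $\alpha$ of $K$. Then $\theta$ and $\alpha\theta_i$ agree modulo the centre of $K$, and hence they agree on $F'$. Therefore $\theta(u)=\alpha(k)$ has order $10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $K$ act on $\Z^5$ through $S$ by permuting the standard basis $e_1,\dots,e_5$, and let $T$ be the submodule of vectors with coordinate sum zero. The group $H=T\rtimes K$ is finitely generated and residually finite, and $c$ is central in $H$. Put
$$V=(1-c)\Z H,\qquad G_0=V\rtimes H .$$
By Lemma \ref{module}, $G_0$ is finitely generated and residually finite. Let $u$ be the word given by Lemma \ref{prescribed}.

We first check that $G_0$ satisfies the law $u^{10}=1$. Let $g,h\in G_0$. If their images in $K$ generate a proper subgroup, then $\langle g,h\rangle$ has derived length at most five, because the kernel $VT$ of the map $G_0\to K$ is metabelian. In this case $u(g,h)=1$.

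Otherwise the image of $u(g,h)$ in $H$ is $(v,k)$, where $v\in T$ and $k$ has order $10$. Then $k^5=c$, and $k$ acts on $\Z^5$ as a $5$-cycle. So $1+k+\dots+k^4$ annihilates $T$, whence $(v,k)^5=c$. Applying Lemma \ref{module}(1) to $u(g,h)^5$, we get $u(g,h)^{10}=1$.

Let $G$ be the normal closure of $K$ in $G_0$. For distinct indices $i,j,l$ there is an even permutation $\sigma$ that fixes $i$ and sends $j$ to $l$, and
$$(1-\sigma)(e_i-e_j)=e_l-e_j .$$
Hence $T\le G$, and so $H\le G$. It follows that $G_0/G$ is generated by the image of the element $1-c$ of $V$. By Lemma \ref{module}(2) we have $2V\le G$. Thus $G$ has index at most two in $G_0$. In particular, $G$ is a finitely generated residually finite group satisfying $u^{10}=1$.

The group $K$ is $2$-generator, so $u(K)$ is a normal subgroup of $K$ containing an element of order $10$. This forces $u(K)=K$. The subgroup $u(G)$ is characteristic in $G$, hence normal in $G_0$, and it contains $K$. Therefore $u(G)=G$.

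Finally, let $\tau\in H$ be a nontrivial element of $T$, and let $f=2(1-c)\in V$. Both belong to $G$. The conjugates of $f$ by the powers of $\tau$ are the elements $2(\tau^i-\tau^ic)$ of $\Z H$, for $i\in\Z$. Their supports are pairwise disjoint, so they freely generate an abelian group. Consequently $\langle f,\tau\rangle\cong\Z\wr\Z$, and the proof is complete.
\end{proof}

\end{document}
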